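\documentclass[a4paper, 10pt, oneside, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zlb}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
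\newcommand{\Rad}{\mathsf{R}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\oP}{\overline{P}}

\title{The Radon transform and projective characters of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Dudas and Malle conjectured that the Alvis--Curtis dual of a Frobenius eigenspace, taken modulo $\ell$, in the intersection cohomology of a Deligne--Lusztig variety is the unipotent part of a projective character. Eteve proved this for large $\ell$ by developing a theory of tilting representations. We give a short proof of his theorem that uses no tilting objects. To a simple module in characteristic $\ell$ we attach a perverse sheaf on $\Gbf/\Ubf$, and we show that the integers which have to be nonnegative are its Jordan--H\"older multiplicities.

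\tableofcontents

\section{Introduction}

Fix two distinct primes $p$ and $\ell$ and put $k=\overline{\F}_\ell$. Consider a connected reductive group $\Gbf$ over $\overline{\F}_p$ with a Steinberg endomorphism $\Frob$, and the finite group $G=\Gbf^{\Frob}$. Suzuki and Ree groups are allowed. Choose an $\Frob$-stable Borel pair $\Bbf=\Tbf\Ubf$, with Weyl group $\Wbf$ and length function $w\mapsto|w|$. Write $\sigma=\Frob^{\delta}$ for the first power of $\Frob$ that is the Frobenius of a split form of $\Gbf$, say over $\F_Q$. We do two things in this paper:
\begin{enumerate}
\item we attach to every $kG$-module a perverse sheaf on $\Gbf/\Ubf$;
\item we deduce Eteve's theorem on the Dudas--Malle conjecture by counting the composition factors of this sheaf.
\end{enumerate}

\subsection{The Dudas--Malle conjecture}

\subsubsection{The statement}

For $w\in\Wbf$, let
$$X(w)=\{g\Bbf \mid g^{-1}\Frob(g)\in\Bbf w\Bbf\}\subset \Gbf/\Bbf$$
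be the Deligne--Lusztig variety \cite{DL}. If $\sigma$ acts on a $\Qlb$-vector space $V$ and $\lambda\in k$, let $V[\lambda]$ be the sum of the generalized eigenspaces whose eigenvalue reduces to $\lambda$. We are interested in the virtual characters
$$\IH_w[\lambda]=\sum_{i=0}^{2|w|}(-1)^i\,\IH^i(\overline{X(w)},\Qlb)[\lambda]$$
and in their images under Alvis--Curtis duality $d$, normalized so that $d(1)$ is the Steinberg character. We use the following condition on $\ell$.
\begin{enumerate}
\item[(H)] The stalks of the intersection complexes of the Schubert varieties in $\Gbf/\Bbf$ have the same Euler characteristics with coefficients in $k$ as with coefficients in $\Qlb$.
\end{enumerate}
It holds whenever the $\ell$-Kazhdan--Lusztig basis equals the Kazhdan--Lusztig basis. In particular it holds for all $\ell\geq\ell_0$, where $\ell_0$ depends only on the root system of $\Gbf$ (Lemma \ref{lem:H}). The next statement therefore contains both Theorem 1.2.6 and Theorem 4.3.1 of \cite{Eteve}.

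\begin{thm}[Eteve; see Section \ref{sec:end}]\label{thm:main}
Assume \textup{(H)}. For all $w\in\Wbf$ and $\lambda\in k$, the virtual character $d(\IH_w[\lambda])$ is the unipotent part of the character of a projective $\Zlb G$-module.
\end{thm}

\begin{rem}
Shifting and twisting the intersection complex only changes a global sign and rescales $\lambda$. With the degrees chosen above, no sign is needed. The conjecture in \cite{DM} is made for all good primes not dividing $|(Z(\Gbf)/Z(\Gbf)^{\circ})^{\Frob}|$. Like \cite{Eteve}, we do not reach that whole range.
\end{rem}

\subsubsection{The proof by tilting sheaves}

Eteve obtains the projective modules from tilting sheaves on the horocycle stack $(\Ubf\backslash\Gbf/\Ubf)/\mathrm{Ad}_{\Frob}\Tbf$. He constructs these sheaves from free monodromic Hecke categories. Their weights come from the work of Bezrukavnikov and Yun \cite{BY}, and their behaviour for large $\ell$ from the correspondence between tilting and parity sheaves \cite{AR}. Projectivity rests on the vanishing of compactly supported Deligne--Lusztig cohomology below the middle degree, for which he invokes affineness. Zhu \cite{Zhu} found the same projective modules independently, and proves the vanishing by Deligne--Lusztig reduction.

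\subsection{Perverse sheaves attached to representations}

\subsubsection{The construction}

A virtual projective character is a projective character as soon as it pairs nonnegatively with every simple module. So we start from a simple $kG$-module $M$. The Lang covering turns $M$ into a local system on $\Gbf$. We push it forward to $\Gbf/\Ubf$, keep the summand with unipotent monodromy, and apply the inverse of the Radon transform. Call the result $\Psi_M$.

\begin{thm}[Theorems \ref{thm:perverse} and \ref{thm:mult}]\label{thm:intro}
\begin{enumerate}
\item The complex $\Psi_M$ is a perverse sheaf.
\item Assume \textup{(H)}. The projective module of Theorem \ref{thm:main} can be chosen so that the projective cover of $M$ occurs in it as often as $\IC_{ww_0}$, with Frobenius scaled by $\lambda$, occurs in a composition series of $\Psi_M$.
\end{enumerate}
\end{thm}

The first part comes from one change of variables and Artin's vanishing theorem on the affine variety $\Gbf$. The second is the Kazhdan--Lusztig inversion formula. Stacks, completed categories, tilting objects and Koszul duality do not appear, and we need neither affineness of $X(w)$ nor Deligne--Lusztig reduction. Frobenius acts on every object by construction, so no integral Weil structure has to be found. As in \cite{DM} and \cite{Eteve}, the character $d(\IH_w[\lambda])$ itself is computed from Lusztig's results in characteristic zero.

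\subsubsection{Origin of the ideas}

The use of the horocycle transform in this problem, and the insight that positivity should come from vanishing below the middle degree, are taken from \cite{Eteve}. The Radon transform exchanges tilting and projective objects \cite[2.3]{BBM}, and Yun \cite{Yun} used this to compute weights of tilting sheaves. Theorem \ref{thm:intro}(1) may thus be seen as the Ringel dual of the unipotent case of the projectivity theorem of Eteve and Zhu. Our contribution is that this dual statement has a direct proof and suffices for the conjecture.

For character sheaves, exactness of the horocycle transform followed by a Radon transform is known from \cite{BFO}, \cite{CYD} and \cite{GIT}, and we used it as a model. A related use of Serre duality for Hecke categories appears in \cite{EteveGeneric}.

\subsection{Notation and conventions}\label{sec:notation}

Let $w_0$ be the longest element of $\Wbf$. Put $N=|w_0|=\dim\Ubf$ and $r=\dim\Tbf$, so that $\dim\Gbf=2N+r$. Choose $\sigma$-fixed representatives $\dot w$ of the elements of $\Wbf$. We name the projections
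$$\Gbf\xrightarrow{\ a\ }\Yc=\Gbf/\Ubf\xrightarrow{\ \varpi\ }\Xc=\Gbf/\Bbf,\qquad \pi=\varpi\circ a.$$
The Lang map $\Lc:\Gbf\to\Gbf$, $g\mapsto g^{-1}\Frob(g)$, is a Galois covering with group $G$, and $\Lc^{-1}(\Bbf w\Bbf)=\pi^{-1}(X(w))$.

Modules are finitely generated. Sheaves are constructible \'etale sheaves, with coefficients in $k$ unless stated otherwise. Operations on complexes are derived, and $\Hom$ denotes morphisms in the derived category over $\overline{\F}_p$. For a locally closed subset $Z$, we write $k_Z$ for its constant sheaf extended by zero. A Weil complex is a complex $K$ with an isomorphism $\sigma^*K\simeq K$. The stalk at $\dot y\Ubf$ of a complex $K$ on $\Yc$ is written $K_{\dot y}$.

Eigenvalues are recorded in the group ring $A=\Z[k^\times]$, with basis $(e^\lambda)$. We make $A$ a $\Z[u^{\pm1}]$-algebra by $u\mapsto e^{Q}$. For a perfect complex $V$ over $k$ with an automorphism $\sigma$, put
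$$\langle V\rangle=\sum_{i,\lambda}(-1)^i\dim H^i(V)[\lambda]\;e^\lambda\in A,$$
where $[\lambda]$ denotes the generalized eigenspace. The same definition applies over $\Qlb$ if the eigenvalues are units. For a perfect complex over $\Zlb$ with an automorphism, the universal coefficient theorem gives $\langle V\otimes k\rangle=\langle V\otimes\Qlb\rangle$. For a complex of $\Qlb G$-modules, taking characters in place of dimensions defines $[V]\in R(G)\otimes A$, where $R(G)$ is the group of virtual characters.

\section{The Radon transform}

\subsection{Unipotent complexes}

We stratify $\Yc$ by the varieties $\Yc_w=\Bbf w\Bbf/\Ubf\simeq\mathbb{A}^{|w|}\times\Tbf$. Let $\Delta_w$, $\nabla_w$ and $\IC_w$ be the $!$-extension, the $*$-extension and the intermediate extension of $k[|w|+r]$ from $\Yc_w$. They are $\Ubf$-equivariant perverse sheaves, obtained by applying $\varpi^*[r]$ to the standard, costandard and simple perverse sheaves on $\Xc$.

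Call a local system \emph{unipotent} if it is an iterated extension of constant sheaves. Let $\Dc\subset D^b_c(\Yc,k)$ be the category of complexes whose cohomology sheaves are unipotent local systems on every stratum. As a triangulated category, it is generated by the $\Delta_w$, and also by the $\IC_w$. In particular the composition factors of a perverse sheaf in $\Dc$ are among the $\IC_w$.

Define $b:\Gbf\to\Yc$ by $b(g)=g\dot w_0\Ubf$. The \emph{Radon transform} is the functor $\Rad=a_!b^*[N]$. The following lemma is classical.

\begin{lem}\label{lem:radon}
The functor $\Rad$ is an autoequivalence of $\Dc$, with inverse $b_*a^![-N]$. Moreover $\Rad\nabla_{ww_0}\simeq\Delta_w$ for all $w\in\Wbf$.
\end{lem}

\begin{proof}
We recall the situation on $\Xc$. For $x\in\Wbf$, let $\Rad^!_x$ and $\Rad^*_x$ be the functors $\mathrm{pr}_{2!}\mathrm{pr}_1^*[|x|]$ and $\mathrm{pr}_{2*}\mathrm{pr}_1^*[|x|]$ defined by the $\Gbf$-orbit of $(\Bbf,\dot x\Bbf)$ in $\Xc\times\Xc$. They send the skyscraper sheaf at $\Bbf$ to the standard and the costandard sheaf indexed by $x$. One has $\Rad^!_{xy}\simeq\Rad^!_y\Rad^!_x$ when $|xy|=|x|+|y|$, and $\Rad^!_{x^{-1}}$ is inverse to $\Rad^*_x$; see \cite{BB} and \cite[2.2]{BBM}. The latter fact reduces to a computation on $\mathbb{P}^1$ that does not depend on the coefficients; compare \cite[Section 2]{AR}. Taking $x=ww_0$, we see that $\Rad^!_{w_0}\simeq\Rad^!_w\Rad^!_{x^{-1}}$ is an equivalence which sends the costandard sheaf indexed by $ww_0$ to the standard sheaf indexed by $w$.

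The maps $a$ and $b$ are the base changes along $\varpi$ of the two projections from the open orbit $\Gbf/\Tbf\subset\Xc\times\Xc$. As $\varpi$ is smooth, $\varpi^*$ intertwines $\Rad^!_{w_0}$ with $\Rad$, and likewise their right adjoints, units and counits. So $\Rad$ and its right adjoint $b_*a^![-N]$ preserve $\Dc$, and the unit and counit are isomorphisms on a set of generators of $\Dc$. Both assertions follow.
\end{proof}

\subsection{Link with the Hecke algebra}

Let $\Hh$ be the Hecke algebra of $\Wbf$ over $\Z[u^{\pm1}]$, with basis $(T_w)$ and quadratic relations $(T_s+1)(T_s-u)=0$. Let $P_{y,w}\in\Z[u]$ be the Kazhdan--Lusztig polynomials, which vanish unless $y\leq w$, and put $\oP_{y,w}=P_{y,w}(u^{-1})$. We use self-duality and the inversion formula \cite[Theorems 1.1 and 3.1]{KL1} in the form
\begin{gather}
c_w:=\sum_y P_{y,w}T_y=u^{|w|}\sum_y\oP_{y,w}\,T_{y^{-1}}^{-1},\label{eq:selfdual}\\
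\sum_y(-1)^{|y|+|z|}\,\oP_{yw_0,zw_0}\,\oP_{y,w}=\delta_{z,w}.\label{eq:inversion}
\end{gather}

\begin{lem}\label{lem:H}
If the $\ell$-Kazhdan--Lusztig basis equals the Kazhdan--Lusztig basis, then \textup{(H)} holds. This is the case outside a finite set of primes that depends only on the root system.
\end{lem}

\begin{proof}
The $\ell$-Kazhdan--Lusztig basis records the graded dimensions of the stalks of the indecomposable parity sheaves on $\Xc$; see \cite{JMW} and \cite[Part III]{RW}. If the two bases agree, these self-dual complexes have the same graded stalk dimensions as the intersection complexes over $\Qlb$. They then satisfy the support conditions that characterize the intersection complexes over $k$, and (H) follows. The basis depends only on $\ell$ and the Cartan matrix, and it differs from the Kazhdan--Lusztig basis for only finitely many $\ell$ by \cite[Proposition 4.2]{JW}.
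\end{proof}

Give $\IC_x$ the Weil structure for which $\sigma$ acts trivially on the stalk at $\dot x\Ubf$. The next lemma is the only place where (H) is used.

\begin{lem}\label{lem:stalkIC}
Assume \textup{(H)}. For all $y,z\in\Wbf$,
$$\langle(\Rad\,\IC_{zw_0})_{\dot y}\rangle=(-1)^{r+|z|}\,u^{N-|z|}\,\oP_{yw_0,zw_0}.$$
\end{lem}

\begin{proof}
Put $x=zw_0$ and let $I$ be the intersection complex with coefficients in $\Z_\ell$ of the Schubert variety indexed by $x$. It is a torsion-free perverse sheaf, so $I\otimes k$ is perverse. By (H), $I\otimes k$ has the same stalk Euler characteristics as the intersection complex over $k$. These numbers determine the composition factors, so the two sheaves are isomorphic. Thus $\Rad\,\IC_x=\varpi^*(\Rad^!_{w_0}I)[r]\otimes k$ as Weil complexes, and we may compute the class of the stalk with $\Qlb$ in place of $k$.

Identify $T_y$ with the characteristic function of the corresponding Schubert cell in $\Xc(\F_{Q^n})$, and $u$ with $Q^n$. By \cite[Theorems 4.2 and 4.3]{KL2}, the trace function of $\sigma^n$ on $I\otimes\Qlb$ is $(-1)^{|x|}c_x$. By the trace formula, that of $\Rad^!_{w_0}I\otimes\Qlb$ is $(-1)^{N+|x|}c_xT_{w_0}$. Since $T_{y^{-1}}^{-1}T_{w_0}=T_{yw_0}$, formula \eqref{eq:selfdual} gives
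$$c_xT_{w_0}=u^{|x|}\sum_y\oP_{yw_0,x}\,T_y.$$
The traces for all $n\geq1$ determine the virtual multiplicity of each eigenvalue, and $|x|=N-|z|$.
\end{proof}

\subsection{Vanishing below the middle degree}

\begin{prop}\label{prop:vanishing}
For all $w\in\Wbf$ and $i<|w|$, we have $H^i_c(X(w),k)=0$.
\end{prop}

\begin{proof}
Put $\nabla=\nabla_{ww_0}$. By Lemma \ref{lem:radon} and base change,
$$\RG_c(\pi^{-1}X(w),k)[|w|+r]\simeq\RG_c(\Gbf,\Lc^*a^*\Rad\nabla)\simeq\RG_c(\Gbf\times\Ubf,m^*\nabla)[N],$$
where $m(g,v)=g^{-1}\Frob(g)v\dot w_0\Ubf$. The map $h(g,v)=(gv^{-1},\Frob(v))$ is a universal homeomorphism of $\Gbf\times\Ubf$, and
$$m(h(g,v))=v\cdot b(\Lc(g)).$$
As $\nabla$ is $\Ubf$-equivariant, $h^*m^*\nabla\simeq\Lc^*b^*\nabla\boxtimes k$. The complex above is therefore
$$\RG_c(\Gbf,\Lc^*b^*\nabla[N])[-2N].$$
Now $\Lc^*b^*\nabla[N]$ is perverse, because $b\circ\Lc$ is smooth of relative dimension $N$. By Artin's theorem \cite[4.1.2]{BBD}, a perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees. Hence
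$$H^n_c(\pi^{-1}X(w),k)=0\qquad\text{for } n<|w|+2N+r.$$

The Leray spectral sequence of the $\Bbf$-torsor $\pi^{-1}X(w)\to X(w)$ has $E_2^{ij}=H^i_c(X(w),k)\otimes H^j_c(\Bbf,k)$. The first nonzero group $H^j_c(\Bbf,k)$ is in degree $2N+r$. If $i$ is minimal with $H^i_c(X(w),k)\neq0$, the corner term $E_2^{i,2N+r}$ survives, so $i\geq|w|$.
\end{proof}

\section{The perverse sheaf attached to a representation}

\subsection{Deligne--Lusztig complexes}\label{sec:DL}

Let $\beta\in\Bbf$ act on $\Gbf$ by $g\mapsto\beta g\Frob(\beta)^{-1}$. This action descends to $\Yc$, and it lifts along $\Lc$ to right translation by $\beta^{-1}$. By Lang's theorem for $\Tbf$, each stratum $\Yc_y$ is a single orbit. The stabilizer of $\dot y\Ubf$ is
$$\Bbf_y=(\Ubf\cap\dot y\Ubf\dot y^{-1})\rtimes\Tbf^{y\Frob}.$$
It follows that
$$S_y=\Lc^{-1}(\dot y\Ubf)$$
is a $\Bbf_y$-torsor over $X(y)$. The identity component of $\Bbf_y$ is an affine space of dimension $N-|y|$. So the $!$-direct image of the constant sheaf under $S_y\to X(y)$ is the local system attached to the regular representation of $\Tbf^{y\Frob}$, placed in degree $2(N-|y|)$ and Tate twisted by $|y|-N$.

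The group $G$ acts freely on $S_y$, so $\RG_c(S_y,\Zlb)$ is a perfect complex of $\Zlb G$-modules \cite[Proposition 3.5]{DL}. Let $\varepsilon_y$ be the idempotent that averages over the $\ell'$-part of $\Tbf^{y\Frob}$. It commutes with $G$ and $\sigma$. We obtain a perfect complex with an automorphism $\sigma$:
$$C_y=\varepsilon_y\RG_c(S_y,\Zlb).$$
For a simple $kG$-module $M$, let $\Phi_M$ be the character of its projective cover over $\Zlb$.

\begin{lem}\label{lem:C}
\begin{enumerate}
\item We have $H^i(C_y\otimes k)=0$ for $i<2N-|y|$.
\item The unipotent part of $[C_y\otimes\Qlb]$ is $u^{N-|y|}[\RG_c(X(y),\Qlb)]$.
\item We have $[C_y\otimes\Qlb]=\sum_M\Phi_M\otimes\langle\RHom_{kG}(M,C_y\otimes k)\rangle$, where $M$ runs over the simple $kG$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
All composition factors of $\varepsilon_yk\Tbf^{y\Frob}$ are trivial. So $C_y\otimes k$ is an iterated extension of copies of $\RG_c(X(y),k)[-2(N-|y|)]$, and (1) follows from Proposition \ref{prop:vanishing}.

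By \cite[Theorem 6.2 and Corollary 7.7]{DL}, the unipotent part of $H^i_c(S_y,\Qlb)$ is its subspace of $\Tbf^{y\Frob}$-invariants. This gives (2).

For (3), work over the ring of integers of a large finite extension of $\mathbb{Q}_\ell$. The endomorphism $\sigma$ of $C_y$ generates a finite commutative algebra over this ring, which is a product of local rings. This splits $C_y$ into perfect complexes $C_y[\lambda]$, $\lambda\in k^\times$, and induces the decompositions by eigenvalues over both $k$ and $\Qlb$. It remains to see that, for a perfect complex $C$, the coefficient of $\Phi_M$ in its character is the Euler characteristic of $\RHom_{kG}(M,C\otimes k)$. By additivity we may take $C$ to be an indecomposable projective module. The claim then holds because the projective cover of $M$ over $kG$ is also its injective hull.
\end{proof}

\subsection{Perversity}

Let $M$ be a $kG$-module. The sheaf
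$$L_M=\mathcal{H}om_{kG}(M,\Lc_*k)$$
is a $\Bbf$-equivariant local system on $\Gbf$, and $\Lc^*L_M$ is constant with fibre the dual module $M^*$. It has a natural Weil structure, since $\sigma$ commutes with $\Lc$ and fixes $G$ pointwise.

\begin{lem}\label{lem:K}
There is a decomposition of Weil complexes $a_!L_M[2N+r]=K_M\oplus K'_M$ with $K_M\in\Dc$ and $\Hom(K'_M,\Dc)=0$. For all $y$ and $i$ we have, compatibly with $\sigma$,
$$H^i((K_M)_{\dot y})\simeq H^{i+2N+r}\,\RHom_{kG}(M,C_y\otimes k).$$
\end{lem}

\begin{proof}
Define $\Dc'$ in the same way as $\Dc$, replacing the constant sheaf on $\Yc_y\simeq\mathbb{A}^{|y|}\times\Tbf$ by the sheaves $k\boxtimes\Kc$, where $\Kc$ runs over the nontrivial rank one Kummer local systems on $\Tbf$. Over an open subset of $\Xc$ that trivializes $\varpi$, the extension by zero of such a sheaf is an external product with $\Kc$, because $\Kc$ is multiplicative. Since $\RG(\Tbf,\Kc)=\RG_c(\Tbf,\Kc)=0$, both $\varpi_*$ and $\varpi_!$ vanish on $\Dc'$. As $\Dc$ is generated by pullbacks from $\Xc$, adjunction shows that there are no nonzero morphisms between $\Dc$ and $\Dc'$ in either direction. So $\Dc\oplus\Dc'$ is closed under extensions.

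The cohomology sheaves of $a_!L_M$ are $\Bbf$-equivariant. On $\Yc_y=\Bbf/\Bbf_y$ they are therefore the local systems attached to the action of $\Tbf^{y\Frob}$ on their stalks at $\dot y\Ubf$. A character of $\Tbf^{y\Frob}$ gives a Kummer local system, which is trivial exactly when the character is. The idempotents $\varepsilon_y$ and $1-\varepsilon_y$ thus split each of these local systems into a unipotent one and one of the kind allowed in $\Dc'$. Hence $a_!L_M$ lies in $\Dc\oplus\Dc'$, which defines $K_M$ and $K'_M$. The decomposition respects the Weil structure, because $\sigma^*$ preserves $\Dc$ and $\Dc'$.

Finally, the stalks of $\Lc_*k$ are free, hence injective, $kG$-modules. Base change gives
$$(a_!L_M)_{\dot y}=\RG_c(\dot y\Ubf,L_M)=\RHom_{kG}(M,\RG_c(S_y,k)),$$
and we apply $\varepsilon_y$.
\end{proof}

\begin{defi}
We set $\Psi_M=b_*a^!K_M[-N]$. By Lemma \ref{lem:radon}, this is a Weil complex in $\Dc$, and $\Rad\Psi_M\simeq K_M$ as Weil complexes.
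\end{defi}

\begin{thm}\label{thm:perverse}
For every $kG$-module $M$, the complex $\Psi_M$ is perverse.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:C}(1) and \ref{lem:K}, the restriction of $K_M$ to $\Yc_y$ lies in degrees $\geq-|y|-r$. So $K_M$ is an iterated extension of objects $\Delta_y[-n]$ with $n\geq0$. By Lemma \ref{lem:radon}, $\Psi_M$ is an iterated extension of objects $\nabla_{yw_0}[-n]$ with $n\geq0$. It therefore lies in perverse degrees $\geq0$.

For the other bound, it suffices to show that $\Hom(\Psi_M,\nabla_x[i])=0$ for all $x$ and all $i<0$. Indeed, suppose the top cohomology sheaf of $\Psi_M|_{\Yc_x}$ were in a degree $>-|x|-r$. Being unipotent, it would have a constant quotient, and adjunction would give a nonzero morphism of this kind.

Write $x=yw_0$. Lemmas \ref{lem:radon} and \ref{lem:K}, together with $a^!\simeq a^*[2N]$, give
$$\Hom(\Psi_M,\nabla_x[i])=\Hom(a_!L_M[2N+r],\Delta_y[i])=\Hom(L_M,k_{\Bbf y\Bbf}[i+|y|]).$$
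By descent along $\Lc$, this is the cohomology in degree $i+|y|$ of
$$\RHom_{kG}\bigl(M^*,\RG(\Gbf,\pi^*k_{X(y)})\bigr).$$
The $\Bbf$-torsor $\pi$ is locally trivial and $\Xc$ is proper. So the Leray spectral sequence for $\RG(\Gbf,\pi^*k_{X(y)})$ has $E_2^{st}=H^s_c(X(y),k)\otimes H^t(\Bbf,k)$. By Proposition \ref{prop:vanishing}, this complex lies in degrees $\geq|y|$. The same is then true after applying $\RHom_{kG}(M^*,-)$, which gives the vanishing for $i<0$.
\end{proof}

\subsection{Positivity}

For $\lambda\in k^\times$, let $\IC_x^\lambda$ be $\IC_x$ with its Weil structure multiplied by $\lambda$. Every nonzero perverse Weil sheaf $\Psi$ in $\Dc$ contains some $\IC_x^\lambda$: take an eigenvector of $\sigma$ in a nonzero space $\Hom(\IC_x,\Psi)$. By Theorem \ref{thm:perverse}, $\Psi_M$ thus has a finite filtration by Weil subsheaves with graded pieces of this form. Let $[\Psi_M:\IC_x^\lambda]\geq0$ be the multiplicities, and put
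$$m_w(M)=\sum_{\lambda\in k^\times}[\Psi_M:\IC^\lambda_{ww_0}]\,e^\lambda\in A.$$

\begin{thm}\label{thm:mult}
Assume \textup{(H)}. For every $w\in\Wbf$, we have in $R(G)\otimes A$
\begin{equation}\label{eq:mult}
u^{|w|-N}\sum_y(-1)^{|y|}\,\oP_{y,w}\,[C_y\otimes\Qlb]=\sum_{M\ \mathrm{simple}}\Phi_M\otimes m_w(M).
\end{equation}
\end{thm}

\begin{proof}
Apply $\Rad$ to the filtration of $\Psi_M$ and take classes of stalks at $\dot y\Ubf$. After cancelling $(-1)^r$, Lemmas \ref{lem:K} and \ref{lem:stalkIC} give
$$\langle\RHom_{kG}(M,C_y\otimes k)\rangle=\sum_z(-1)^{|z|}\,u^{N-|z|}\,\oP_{yw_0,zw_0}\,m_z(M).$$
Multiply by $(-1)^{|y|}u^{|w|-N}\oP_{y,w}$ and sum over $y$. By \eqref{eq:inversion}, the right side becomes $m_w(M)$. By Lemma \ref{lem:C}(3), the left side becomes the coefficient of $\Phi_M$ on the left of \eqref{eq:mult}.
\end{proof}

\section{Application to the Dudas--Malle conjecture}

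\subsection{Duality and intersection cohomology}

It remains to recognize the unipotent part of \eqref{eq:mult}. This is a known calculation in characteristic zero, see \cite[Sections 2.1 and 2.3]{DM}, and we repeat it in our normalization.

Fix a square root of $Q$ in $\Zlb$ and write $u=v^2$. For each $\Frob$-stable irreducible character $\chi$ of $\Wbf$, choose an extension $\tilde\chi$ to $\Wbf\rtimes\langle\Frob\rangle$ that is defined over $\mathbb{Q}$ and factors through a finite quotient. Let $\tilde\chi_v$ be the corresponding character of the extended Hecke algebra and $R_{\tilde\chi}$ the corresponding almost character. For $h\in\Hh$, set
$$\tau(h)=\sum_\chi\tilde\chi_v(h\Frob)\,R_{\tilde\chi}.$$
This does not depend on the choice of the extensions. We need three classical facts.

\begin{enumerate}
\item[(a)] For each unipotent character $\rho$ there is a root of unity $\zeta_\rho$ such that the eigenvalues of $\sigma$ on the $\rho$-isotypic parts of all $H^i_c(X(y),\Qlb)$ and $\IH^i(\overline{X(w)},\Qlb)$ have the form $\zeta_\rho Q^{n/2}$ with $n\in\Z$. It depends only on the Harish-Chandra series of $\rho$. See \cite[3.9 and 3.33]{Lu78} and \cite[Theorem 3.8]{Lu84}.
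\item[(b)] Record an occurrence of $\rho$ with eigenvalue $\zeta_\rho Q^{n/2}$ as $v^n\rho$. Then the alternating sum of the $H^i_c(X(y),\Qlb)$ is $\tau(T_y)$, and that of the $\IH^i(\overline{X(w)},\Qlb)$ is $\tau(c_w)$. See \cite[2.8 and 3.8]{Lu84} and \cite[III, 1.3 and 2.3]{DiMi}.
\item[(c)] Let $\dagger$ be the $\Z[u^{\pm1}]$-algebra involution of $\Hh$ given by $T_y^\dagger=(-u)^{|y|}T_{y^{-1}}^{-1}$. Then $d(R_{\tilde\chi})=R_{\tilde\chi\otimes\mathrm{sgn}}$ and $(\tilde\chi\otimes\mathrm{sgn})_v(h\Frob)=\tilde\chi_v(h^\dagger\Frob)$. See \cite[6.8.6 and 5.11.4]{Lu84}.
\end{enumerate}

\begin{lem}\label{lem:dual}
For every $w\in\Wbf$, we have in $R(G)\otimes A$
$$\sum_{\lambda\in k^\times}d(\IH_w[\lambda])\otimes e^\lambda=\sum_y(-1)^{|y|}\,u^{|w|-|y|}\,\oP_{y,w}\,[\RG_c(X(y),\Qlb)].$$
\end{lem}

\begin{proof}
By (c) and \eqref{eq:selfdual},
$$d(\tau(c_w))=\tau(c_w^\dagger)=\sum_y(-1)^{|y|}\,u^{|w|-|y|}\,\oP_{y,w}\,\tau(T_y).$$
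Apply the $\Z[u^{\pm1}]$-linear map that sends $v^n\rho$ to $\rho\otimes e^\lambda$, where $\lambda$ is the reduction of $\zeta_\rho Q^{n/2}$. Up to sign, $d$ permutes the characters in each Harish-Chandra series, so this map commutes with $d$ by (a). By (b), the result is the stated identity.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The eigenvalues of $\sigma$ are units, so $\IH_w[0]=0$ and we may assume $\lambda\in k^\times$. By Lemmas \ref{lem:C}(2) and \ref{lem:dual}, the unipotent part of the left side of \eqref{eq:mult} is $\sum_\lambda d(\IH_w[\lambda])\otimes e^\lambda$. Comparing coefficients of $e^\lambda$, we find that $d(\IH_w[\lambda])$ is the unipotent part of
$$\sum_{M\ \mathrm{simple}}[\Psi_M:\IC^\lambda_{ww_0}]\;\Phi_M.$$
The coefficients are nonnegative integers, so this is the character of a projective $\Zlb G$-module.
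\end{proof}

\begin{rem}
For the trivial module, $K_M=k[r](-N)=\Rad\,\IC_{w_0}$, so $\Psi_M=\IC_{w_0}$. Its projective cover thus occurs only for $w=1$. This agrees with the fact that the Steinberg character occurs in the intersection cohomology of $\overline{X(w)}$ only for $w=1$.
\end{rem}

\end{document}
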